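\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\partial\bar{\partial}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\MH}{\operatorname{MH}}
\newcommand{\DR}{\operatorname{DR}}

\begin{document}

\title[The $\ddb$-lemma beyond the Fujiki class]{Heredity and bimeromorphic invariance of the $\ddb$-lemma beyond the Fujiki class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $\ddb$-lemma for every compact complex manifold which is projective over a product of a K\"ahler manifold and simply connected $\ddb$-threefolds with $b_2=0$. The morphism need not be smooth or surjective. This yields a class of compact complex varieties, strictly larger than the Fujiki class $\cC$, which is closed under products, subvarieties, images and Moishezon morphisms, and whose smooth members all satisfy the $\ddb$-lemma. Applications concern Clemens manifolds and mixed Hodge structures.
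\end{abstract}

\maketitle

\section{Introduction}

A compact complex manifold satisfies the \emph{$\ddb$-lemma} if every $d$-closed form of pure type which is $d$-, $\partial$- or $\bar\partial$-exact is $\ddb$-exact. By \cite[(5.21)]{DGMS}, this holds exactly when the Fr\"olicher spectral sequence degenerates at $E_1$ and the Hodge filtration makes each $H^k$ a Hodge structure of weight $k$. Much of Hodge theory needs this property on a whole category of spaces, because its constructions pass through subvarieties, products and resolutions. The classical category of this kind is the Fujiki class $\cC$ of images of compact K\"ahler manifolds \cite{F1}.

The blow-up formulae of Rao, S., Yang, S. and Yang, X.-D. \cite{RYY}, Angella, D. et al. \cite{ASTT}, Stelzig, J. \cite{St} and Meng, L. \cite{M1} show that a blow-up of a $\ddb$-manifold, along a smooth center of codimension at least two, satisfies the $\ddb$-lemma if and only if the center does. Thus the question whether the $\ddb$-lemma is a bimeromorphic invariant is tied to the question whether submanifolds inherit it \cite{M2}. Liu, W. and Rao, S. \cite{LR} recently answered both negatively, using a twistor space which contains a surface bimeromorphic to a Hopf surface. So the $\ddb$-manifolds do not form a category of the above kind. It remains to decide whether any such category is larger than $\cC$. We construct one.

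We call a connected compact complex threefold \emph{admissible} if it is simply connected, satisfies the $\ddb$-lemma, has $h^{2,0}=0$ and contains no divisor. The last two conditions follow from the $\ddb$-lemma when $b_2=0$. Hence the simply connected Clemens manifolds treated by Friedman, R. \cite{Fr} and Li, C. \cite{Li} are admissible. They do not belong to $\cC$.

By a Leray--Hirsch theorem, Meng, L. \cite[Section 5]{M1} showed that the $\ddb$-lemma ascends from the base to certain fiber bundles, such as flag bundles. For the following bases, it ascends along all projective morphisms.

\begin{thm}\label{proj}
Let $K$ be a compact K\"ahler manifold and let $X_1,\dots,X_r$ be admissible threefolds. If a compact complex manifold $Z$ admits a projective morphism
\[
f:Z\rightarrow K\times X_1\times\dots\times X_r,
\]
then $Z$ satisfies the $\ddb$-lemma.
\end{thm}

Here $f$ may have singular fibers, arbitrary monodromy and arbitrary image. In what follows, a \emph{variety} is an irreducible reduced compact complex space. A morphism of varieties is \emph{Moishezon} if it is bimeromorphic, over its target, to a projective morphism. Modifications and finite maps are examples.

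\begin{thm}\label{main}
There is a class $\cD$ of varieties with the following properties.

$(1)$ It contains all varieties in $\cC$ and all admissible threefolds.

$(2)$ It is closed under products, subvarieties and images by dominant meromorphic maps.

$(3)$ If $Y\in\cD$ and $Y'\rightarrow Y$ is a Moishezon morphism of varieties, then $Y'\in\cD$.

$(4)$ Every smooth member of $\cD$ satisfies the $\ddb$-lemma.
\end{thm}

In particular, heredity and bimeromorphic invariance both hold in $\cD$. The class $\cD$ has smooth members outside $\cC$ in every dimension $n\geq3$. This range is optimal, since $\ddb$-surfaces are K\"ahler.

The proofs combine two known circles of ideas. The first is the theory of simple manifolds of Campana, F. and Fujiki, A., which restricts the subvarieties of a product. It rests on \cite{Ca,F2}; see Moosa, R. and Toma, M. \cite{MT} for a related study of powers of Oeljeklaus--Toma manifolds. The second is the decomposition theorem of Saito, M. \cite{Sa1,Sa2}, which requires no K\"ahler metric on the base. We use it to compare $Z$ with the product of $X_1\times\dots\times X_r$ and one K\"ahler slice of $Z$. The two manifolds need not be bimeromorphic, but their direct images have the same summands with full support. The other summands come from manifolds of smaller dimension.

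Section 2 sets up a decomposition principle, which takes the place of the Leray--Hirsch theorem. Theorems \ref{proj} and \ref{main} are proved in Sections 3 and 4. Section 5 contains applications and a discussion of the hypotheses.

\begin{rem}
We do not determine all manifolds which lie in some class with properties $(2)$--$(4)$, and we do not claim that $\cD$ is maximal.
\end{rem}

\section{A decomposition principle}

A proper morphism is \emph{projective} if it has a relatively ample line bundle. Among compact spaces, projective morphisms include the finite ones and are stable under composition and base change. If $g\circ f$ is projective, so is $f$. We use three further facts throughout.

\begin{itemize}
\item Resolutions and principalizations can be achieved by projective modifications, and every modification of a variety is dominated by a projective one \cite{BM,Hi}.
\item If $Z$ is a compact manifold, $f:Z\rightarrow K$ has a relatively ample line bundle $L$, and $\omega_K$ is a K\"ahler form on $K$, then $c_1(L)+Cf^*[\omega_K]$ is a K\"ahler class for $C\gg0$ \cite[Section 4]{F1}.
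\item If $Z'\rightarrow Z$ is a modification of compact manifolds and $Z'$ satisfies the $\ddb$-lemma, so does $Z$ \cite[(5.22)]{DGMS}.
\end{itemize}

Let $B$ be a connected compact complex manifold. Denote by $\MH(B,w)$ the category of polarizable rational Hodge modules of weight $w$ on $B$. We need the following results of Saito, all of which are proved for complex analytic manifolds.

\smallskip
(H1) The category $\MH(B,w)$ is abelian and semisimple. Each object is a direct sum $M=M_{\rm gen}\oplus M_{\rm sp}$, where $M_{\rm gen}$ has strict support $B$ and $M_{\rm sp}$ is supported on a proper analytic subset \cite[5.1, 5.2]{Sa1}. Up to isomorphism, $M_{\rm gen}$ is determined by its restriction to any nonempty Zariski open subset \cite[Theorem 3.21]{Sa2}.

(H2) Let $f:Z\rightarrow B$ be projective, where $Z$ is a compact manifold of pure dimension $n$. Then
\[
M^i(f):=\cH^if_*\Q^H_Z[n]\in\MH(B,n+i).
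\]
A relatively ample class $\ell$ induces isomorphisms $\ell^i:M^{-i}(f)\rightarrow M^i(f)(i)$ for $i\geq0$. The direct image is isomorphic to $\bigoplus_iM^i(f)[-i]$, both as a complex of sheaves of $\Q$-vector spaces and in the derived category of filtered $D$-modules. Where $f$ is a submersion of relative dimension $d$, the module $M^i(f)$ corresponds to the variation of Hodge structure $R^{d+i}f_*\Q$. See \cite[5.3.1, 5.4.3]{Sa1} and, for the splitting, \cite{De1}.

(H3) For projective $f$, the functors $\cH^if_*$ are cohomological on polarizable mixed Hodge modules, and they send weights $\geq w$ to weights $\geq w+i$ \cite[2.14, 2.15]{Sa2}. If $E=\bigcup_aE_a$ is a simple normal crossing divisor on $Z$ and $j:Z\setminus E\rightarrow Z$ is the inclusion, there is an exact sequence of such modules
\begin{equation}\label{res}
0\rightarrow\Q_Z^H[n]\rightarrow j_*\Q^H_{Z\setminus E}[n]\rightarrow N\rightarrow0,
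\end{equation}
with $W_nN=0$ and $W_{n+1}N=\bigoplus_a\Q^H_{E_a}[n-1](-1)$ \cite[Sections 2, 3]{Sa2}.

\smallskip
For $M\in\MH(B,w)$, the filtered de Rham complex $\DR M$ gives a filtration $F$ on the cohomology $H^j(B,M)$ of the underlying perverse sheaf. We call $M$ \emph{good} if the spectral sequence of $(R\Gamma(B,\DR M),F)$ degenerates at $E_1$ and $F$ makes $H^j(B,M)$ a Hodge structure of weight $w+j$ for every $j$. A finite direct sum is good if and only if its summands are. Tate twists of good modules are good.

\begin{lem}[Decomposition principle]\label{dec}
Let $f:Z\rightarrow B$ be as in \emph{(H2)}. Then $Z$ satisfies the $\ddb$-lemma if and only if $M^i(f)$ is good for every $i$.
\end{lem}

\begin{proof}
The filtered de Rham functor commutes with proper direct images \cite[2.3.7]{Sa1}. So (H2) gives an isomorphism in the filtered derived category
\begin{equation}\label{split}
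(R\Gamma(Z,\Omega_Z^\bullet),F)[n]\cong\bigoplus_i(R\Gamma(B,\DR M^i(f)),F)[-i].
\end{equation}
Hence the two conditions of degeneration are equivalent. Assume that they hold.

Let $P$ be the perverse Leray filtration on $H^k=H^k(Z,\Q)$. We have
\[
\gr^P_iH^k=H^{k-n-i}(B,M^i(f)).
\]
The splitting (\ref{split}) can be chosen to induce the identity on the modules $M^i(f)$. So this identification matches the filtration induced by $F$ on the left with $F$ on the right. It remains to show that all $H^k$ are Hodge structures of weight $k$ if and only if all $\gr_i^PH^k$ are.

Being a Hodge structure of weight $k$ means that the map from $F^p\oplus\overline{F}^{k-p+1}$ to the whole space is bijective for all $p$. Since $P$ is rational, this property passes from the graded pieces to $H^k$ by the five-lemma.

Conversely, let all $H^k$ be Hodge structures. Put $H^k_m=P_mH^k/P_{-m-1}H^k$ for $m\geq0$, so that $H^k_m=H^k$ for large $m$. Suppose that $H^k_m$ is a Hodge structure of weight $k$ for all $k$. As $\gr^P_{-m}H^k$ is a rational subspace of $H^k_m$, we have
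\[
F^p\cap\overline{F}^{k-p+1}=0\quad\text{in }\gr^P_{-m}H^k\otimes\C.
\]
As $\gr^P_mH^{k+2m}$ is a rational quotient of $H_m^{k+2m}$, we have
\[
F^{p+m}+\overline{F}^{k-p+1+m}=\gr^P_mH^{k+2m}\otimes\C.
\]
By (H2), $\ell^m$ is a rational isomorphism between these two spaces which maps $F^p$ onto $F^{p+m}$. Both are therefore Hodge structures, of weights $k$ and $k+2m$. If $m\geq1$, it follows that
\[
H^k_{m-1}=\ker(H^k_m\rightarrow\gr^P_mH^k)\big/\gr^P_{-m}H^k
\]
is a Hodge structure of weight $k$ for all $k$. We conclude by descending induction on $m$.
\end{proof}

The summands with proper support are controlled by a standard weight argument.

\begin{lem}\label{supp}
Let $f:Z\rightarrow B$ be as in \emph{(H2)}. Let $D\subset B$ be an analytic subset such that $f^{-1}(D)$ is a simple normal crossing divisor with components $E_a$. Then every subobject $M'\subset M^i(f)$ supported in $D$ is isomorphic to a direct summand of $\bigoplus_aM^{i-1}(f|_{E_a})(-1)$.
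\end{lem}

\begin{proof}
Apply $\cH^\bullet f_*$ to (\ref{res}) with $E=f^{-1}(D)$. We get an exact sequence
\[
\cH^{i-1}f_*N\longrightarrow M^i(f)\stackrel{\rho}{\longrightarrow}\cH^if_*j_*\Q^H_{Z\setminus E}[n].
\]
By (H2), the inclusion of the perverse sheaf $M'_\Q$ underlying $M'$ is induced by a morphism $M'_\Q[-i]\rightarrow Rf_*\Q_Z[n]$. The complex $Rf_*Rj_*\Q[n]$ is a derived direct image from $B\setminus D$, where $M'_\Q$ vanishes. By adjunction, every morphism from $M'_\Q[-i]$ to it is zero. Thus $M'\subset\ker\rho$.

The module $\ker\rho$ is pure of weight $n+i$, so it is a quotient of $\gr^W_{n+i}\cH^{i-1}f_*N$. By (H3), $\cH^{i-1}f_*(N/W_{n+1}N)$ has weights $\geq n+i+1$. Since $\gr^W_{n+i}$ is exact, $\ker\rho$ is a quotient of
\[
\cH^{i-1}f_*W_{n+1}N=\bigoplus_aM^{i-1}(f|_{E_a})(-1).
\]
The lemma follows by semisimplicity.
\end{proof}

\section{A proof of Theorem \ref{proj}}

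We first show that an admissible threefold is not covered by a compact family of curves. We use the following theorem of Campana \cite{Ca} and Fujiki \cite{F2}. Let $S$ be a compact irreducible analytic subset of the cycle space of a compact manifold $X$, whose general member is reduced and irreducible. Let $G\subset S\times X$ be the graph of the family, and suppose that $G\rightarrow X$ is surjective. Then the general fiber of $G\rightarrow X$ is a Moishezon space.

\begin{lem}\label{simple}
Let $X$ be an admissible threefold, $T$ a variety, and $W\subset T\times X$ a subvariety which maps onto both factors. Then either $W=T\times X$, or $W\rightarrow T$ is generically finite.
\end{lem}

\begin{proof}
The general fiber of $W\rightarrow T$ cannot have dimension two, as $X$ has no divisor. Suppose that it has dimension one. Take the Stein factorization of a resolution of $W$ over $T$, and pass to its image in the cycle space. We obtain a family $G\subset S\times X$ of curves as above, with $G\rightarrow X$ surjective. In particular $\dim S\geq2$.

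Suppose that $\dim S\geq3$. Let $(s,x)$ be a general point of $G$. The fiber of $G$ over $x$ is Moishezon and has positive dimension at $s$. So it contains a compact irreducible curve $\Gamma\subset S$ through $s$. The cycles parametrized by $\Gamma$ include infinitely many distinct irreducible curves. Their union is then a compact analytic subset of $X$ of dimension two, which is impossible.

Hence $\dim S=2$, and $G\rightarrow X$ is generically finite. The Stein factorization of the normalization of $G$ over $X$ is a finite cover of $X$. It is \'etale by purity of the branch locus, and trivial since $X$ is simply connected. So $G$ is bimeromorphic to $X$.

Choose smooth models with a surjective morphism $\widetilde G\rightarrow\widetilde S$. Since $b_1$ and $h^{2,0}$ are bimeromorphic invariants, they vanish for $\widetilde G$. They then vanish for $\widetilde S$: holomorphic forms pull back injectively, and the image of $\pi_1(\widetilde G)$ in $\pi_1(\widetilde S)$ has finite index. A compact surface with $b_1=h^{2,0}=0$ is projective \cite[Chapter IV]{BHPV}. Thus $X$ has a nonconstant meromorphic function, and hence a divisor. This is a contradiction.
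\end{proof}

A \emph{standard product} is a manifold $K\times X_1\times\dots\times X_r$, where $r\geq0$, $K$ is connected, compact and K\"ahler, and the $X_i$ are admissible. Denote by $\cD_0$ the class of varieties which admit a projective morphism to a standard product. A variety which is projective over a member of $\cD_0$ lies in $\cD_0$. This applies in particular to subvarieties and to projective resolutions.

\begin{lem}\label{onto}
Every $Z\in\cD_0$ has a projective modification $Z'\rightarrow Z$, with $Z'$ smooth, such that $Z'$ admits a surjective projective morphism to a standard product.
\end{lem}

\begin{proof}
Consider all smooth projective modifications $Z'$ of $Z$ together with projective morphisms $Z'\rightarrow K\times X_1\times\dots\times X_r$ to standard products. Choose one with $r$ minimal. The image of $Z'$ in $K$ has a projective resolution, which is K\"ahler. Replacing $K$ by it and modifying $Z'$, we may assume that $Z'\rightarrow K$ is surjective.

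Put $B_j=K\times X_1\times\dots\times X_j$. We show by induction that $Z'\rightarrow B_j$ is surjective. Assume this for $j-1$, and let $W\subset B_{j-1}\times X_j$ be the image of $Z'$.

If $W\rightarrow X_j$ is not surjective, its image is a point or a curve. The map from $Z'$ lifts to the normalization $C$ of this image. We can then replace $K$ by $K\times C$ and omit $X_j$, against the minimality of $r$.

So Lemma \ref{simple} applies. Suppose that $W\rightarrow B_{j-1}$ is generically finite. It is then a modification followed by a finite map. Hence there is a modification $W'\rightarrow W$ such that $W'\rightarrow B_{j-1}$ is projective; the morphism $W'\rightarrow W$ is projective too. Let $Z''$ be a projective resolution of the component of $Z'\times_WW'$ which dominates $Z'$. Both morphisms
\[
Z''\longrightarrow W'\times\prod_{i>j}X_i\longrightarrow B_{j-1}\times\prod_{i>j}X_i
\]
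are projective. This again contradicts the minimality of $r$. Therefore $W=B_j$.
\end{proof}

\begin{lem}\label{const}
Let $B=K\times X$ be a standard product, where $X=X_1\times\dots\times X_r$ and $r\geq1$. Let $D\subsetneq B$ be an analytic subset and $\mathbb V$ a variation of Hodge structure on $B\setminus D$. Let $x_0\in X$ satisfy $K\times\{x_0\}\not\subset D$. Then, on a nonempty Zariski open subset of $B$, the variation $\mathbb V$ is isomorphic to the pullback by $pr_K$ of its restriction to $(K\times\{x_0\})\setminus D$.
\end{lem}

\begin{proof}
For a connected compact manifold $T$, a prime divisor of $T\times X_i$ cannot dominate $T$, since its general fiber would be a divisor of $X_i$. So it is pulled back from $T$. By induction, $X$ has no divisor, and all divisors of $B$ are pulled back from $K$. Thus
\[
D=(D_K\times X)\cup A,
\]
where $D_K$ is a divisor of $K$, possibly empty, and $A$ has codimension at least two in $B$.

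Let $A_k\subset X$ be the fiber of $A$ over $k\in K$. Let $K^\circ$ be the set of $k\notin D_K$ such that $x_0\notin A_k$ and $A_k$ has codimension at least two in $X$. It is nonempty and Zariski open, by semicontinuity of the fiber dimension. Put $U=(K^\circ\times X)\setminus A$. Since $X$ is simply connected,
\[
\pi_1(U)=\pi_1(K^\circ\times X)=\pi_1(K^\circ\times\{x_0\}).
\]
So the local system underlying $\mathbb V|_U$ is the pullback of its restriction to $K^\circ\times\{x_0\}$.

Fix $k\in K^\circ$. Each step of the Hodge filtration now defines a holomorphic map from $X\setminus A_k$ to a Grassmannian. By Levi's extension theorem, the ratios of its Pl\"ucker coordinates extend to meromorphic functions on $X$. These are constant, as $X$ has no divisor. Hence the Hodge filtration at $(k,x)\in U$ equals the one at $(k,x_0)$.
\end{proof}

We now prove Theorem \ref{proj}.

\begin{proof}
We may assume that $Z$ and $K$ are connected. We show by induction on $n=\dim Z$ that every smooth $Z\in\cD_0$ satisfies the $\ddb$-lemma. The case $n=0$ is trivial.

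We may replace $Z$ by any smooth projective modification. By Lemma \ref{onto}, we may assume that $f:Z\rightarrow B=K\times X$ is surjective, where $X=X_1\times\dots\times X_r$. If $r=0$, then $Z$ is K\"ahler, so let $r\geq1$. Choose an analytic subset $D\subsetneq B$ such that $f$ is a submersion over $B\setminus D$. After a further modification, which is an isomorphism over $B\setminus D$, we may assume that $f^{-1}(D)$ is a simple normal crossing divisor $\bigcup_aE_a$, possibly empty. By Lemma \ref{dec}, it suffices to prove that $M^i(f)_{\rm sp}$ and $M^i(f)_{\rm gen}$ are good for all $i$.

\emph{The summands with proper support.} Each $E_a$ is a smooth member of $\cD_0$ of dimension $n-1$, so it satisfies the $\ddb$-lemma. By Lemma \ref{dec}, the modules $M^{i-1}(f|_{E_a})$ are good. Over $B\setminus D$, the module $M^i(f)$ is a variation of Hodge structure. Hence $M^i(f)_{\rm sp}$ is supported in $D$, and it is good by Lemma \ref{supp}.

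\emph{The summands with full support.} Choose a regular value $x_0$ of $pr_X\circ f$ with $K\times\{x_0\}\not\subset D$. Then $Z_0=f^{-1}(K\times\{x_0\})$ is a compact manifold, and $f$ restricts to a projective morphism $f_0:Z_0\rightarrow K$. So $Z_0$ is K\"ahler. Products of $\ddb$-manifolds satisfy the $\ddb$-lemma \cite[Section 5]{M1}; hence $Z_0\times X$ does. Consider the projective morphism
\[
g=f_0\times\mathrm{id}_X:Z_0\times X\longrightarrow B,
\]
whose source has pure dimension $n$. By Lemma \ref{dec}, $M^i(g)$ is good, and so is its summand $M^i(g)_{\rm gen}$.

Apply Lemma \ref{const} to $R^qf_*\Q$. Its restriction to $(K\times\{x_0\})\setminus D$ is $R^qf_{0*}\Q$. So $R^qf_*\Q$ and $R^qg_*\Q$ are isomorphic variations of Hodge structure on a nonempty Zariski open subset of $B$, for every $q$. By (H1) and (H2),
\[
M^i(f)_{\rm gen}\cong M^i(g)_{\rm gen}.
\]
Thus $M^i(f)_{\rm gen}$ is good, and the induction is complete.
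\end{proof}

\section{A proof of Theorem \ref{main}}

Define $\cD$ to be the class of varieties $Y$ for which there is a surjective holomorphic map $Z\rightarrow Y$ with $Z\in\cD_0$.

In the class $\cC$, the $\ddb$-lemma descends to images by integrating a power of a K\"ahler form along the fibers, an argument which goes back to Wells, R. O. \cite{W}. A member of $\cD_0$ may have $b_2=0$, so this does not apply to every surjection. The next lemma shows that it applies to a suitable one.

\begin{lem}\label{trace}
Let $Y\in\cD$ be smooth. There exist a smooth $Z\in\cD_0$, a surjective morphism $g:Z\rightarrow Y$ of relative dimension $d$, and a closed $(d,d)$-form $\eta$ on $Z$ such that $g_*\eta=1$ as a current.
\end{lem}

\begin{proof}
Choose a surjection $g:Z\rightarrow Y$ with $Z\in\cD_0$ of minimal dimension. By Lemma \ref{onto}, we may assume that $Z$ is smooth and has a surjective projective morphism
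\[
f=(p_0,p_1,\dots,p_r):Z\longrightarrow K\times X_1\times\dots\times X_r.
\]
For $i\geq1$, let $W_i\subset Y\times X_i$ be the image of $(g,p_i)$. It maps onto both factors. Suppose that $W_i=Y\times X_i$. Then for any $x\in X_i$, the proper analytic subset $p_i^{-1}(x)$ of $Z$ maps onto $Y$, and so does one of its irreducible components. This component lies in $\cD_0$ and has smaller dimension than $Z$, a contradiction. By Lemma \ref{simple}, $W_i\rightarrow Y$ is generically finite.

Choose a regular value $y$ of $g$ over which every $W_i$ is finite. The maps $p_1,\dots,p_r$ are constant on each connected component $G$ of $g^{-1}(y)$. So an $f$-ample line bundle $L$ is relatively ample for $p_0|_G:G\rightarrow K$. There are finitely many such components. Hence, for $C\gg0$, the class $c_1(L)+Cp_0^*[\omega_K]$ restricts to a K\"ahler class on $g^{-1}(y)$.

Represent this class by a closed real $(1,1)$-form $\omega$ on $Z$. The current $g_*\omega^d$ is closed of degree zero, so it is a constant $c$. Evaluating near $y$ gives $c=\int_{g^{-1}(y)}\omega^d>0$. Take $\eta=\omega^d/c$.
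\end{proof}

We can now prove Theorem \ref{main}.

\begin{proof}
$(1)$ Connected compact K\"ahler manifolds and admissible threefolds are standard products. Every variety in $\cC$ is a holomorphic image of a connected compact K\"ahler manifold.

$(3)$ Let $Y'\rightarrow Y$ be Moishezon. Since modifications are dominated by projective ones, there is a modification $Y''\rightarrow Y'$ such that $Y''\rightarrow Y$ is projective. Let $Z\rightarrow Y$ be surjective with $Z\in\cD_0$. The space $Z\times_YY''$ is projective over $Z$ and maps onto $Y'$. One of its irreducible components maps onto $Y'$, and this component lies in $\cD_0$.

$(2)$ A product of standard products is a standard product. So $\cD_0$ and $\cD$ are closed under products. The inclusion of a subvariety is projective, so subvarieties are covered by $(3)$. If $Y\in\cD$ and $Y\dashrightarrow Y'$ is a dominant meromorphic map, its graph is a modification of $Y$. The graph lies in $\cD$ by $(3)$, and it maps onto $Y'$.

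$(4)$ Let $Y\in\cD$ be smooth, and take $g$ and $\eta$ from Lemma \ref{trace}. Let $\alpha$ be a $d$-closed form of pure type on $Y$ which is $d$-, $\partial$- or $\bar\partial$-exact. The form $g^*\alpha$ has the same properties. By Theorem \ref{proj}, $g^*\alpha=\ddb\beta$ for a smooth form $\beta$. The projection formula gives
\[
\alpha=g_*(g^*\alpha\wedge\eta)=\ddb\,g_*(\beta\wedge\eta).
\]
Smooth forms and currents compute the same Bott--Chern cohomology \cite[VI, Section 12]{D}. Hence $\alpha$ is $\ddb$ of a smooth form.
\end{proof}

\section{Applications}

\subsection{Clemens manifolds}

A Clemens manifold is obtained from a projective Calabi--Yau threefold by contracting disjoint rational curves with normal bundle $\mathcal O(-1)^{\oplus2}$, whose classes span the second homology, and smoothing the resulting nodes. It has $b_2=0$, and it is simply connected if the initial threefold is. The $\ddb$-lemma holds for general small smoothings by \cite{Fr}, and for all sufficiently small ones by \cite{Li}.

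\begin{cor}\label{clemens}
Let $X_1,\dots,X_r$, with $r\geq1$, be simply connected compact complex threefolds with $b_2=0$ which satisfy the $\ddb$-lemma. Let $K$ be a connected compact K\"ahler manifold. Let $Y$ be a compact manifold bimeromorphic to $K\times X_1\times\dots\times X_r$. Then $Y\notin\cC$, but the $\ddb$-lemma holds on every smooth model of every subvariety of $Y^m$, for all $m\geq1$.
\end{cor}

\begin{proof}
A closed positive $(1,1)$-current on $X_i$ is $d$-exact. By the $\ddb$-lemma it equals $\sqrt{-1}\ddb u$ with $u$ plurisubharmonic, so it vanishes. Thus $X_i$ has no divisor. For the same reason $X_i\notin\cC$: a surjection from a compact K\"ahler manifold would give a nonzero such current, by pushing forward a power of the K\"ahler form. Since $X_i$ is a meromorphic image of $Y$, we get $Y\notin\cC$.

The Hodge decomposition gives $h^{2,0}(X_i)=0$. So the $X_i$ are admissible, and Theorem \ref{main} applies.
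\end{proof}

Taking $r=1$ and $K=\mathbb P^{n-3}$ gives examples in every dimension $n\geq3$.

\subsection{Mixed Hodge structures}

Deligne's construction of mixed Hodge structures does not use polarizations, so Theorem \ref{main} extends it to $\cD$.

\begin{cor}
Let $Y\in\cD$.

$(1)$ If $Y$ is smooth and $E\subset Y$ is a simple normal crossing divisor, the spectral sequence
\[
E_1^{p,q}=H^q(Y,\Omega^p_Y(\log E))\Longrightarrow H^{p+q}(Y\setminus E,\C)
\]
degenerates at $E_1$. The Hodge and weight filtrations define a mixed Hodge structure on $H^k(Y\setminus E,\Q)$.

$(2)$ For $Y$ with arbitrary singularities, $H^k(Y,\Q)$ carries a mixed Hodge structure which is functorial for holomorphic maps between members of $\cD$.
\end{cor}

\begin{proof}
$(1)$ The residue identifies the weight graded pieces of $\Omega^\bullet_Y(\log E)$, up to shifts and Tate twists, with the de Rham complexes of $Y$ and of the intersections of components of $E$. These manifolds satisfy the $\ddb$-lemma by Theorem \ref{main}. So the logarithmic complex is a cohomological mixed Hodge complex, and \cite[8.1.9]{De2} gives both assertions.

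$(2)$ A smooth proper hypercovering $Y_\bullet\rightarrow Y$ is built by taking closed subspaces of finite products and resolving them \cite[6.2]{De2}. Hence each $Y_m$ is a finite disjoint union of smooth members of $\cD$. By \cite[8.1.15]{De2}, the de Rham complexes of the $Y_m$ define a mixed Hodge structure on $H^k(Y_\bullet,\Q)=H^k(Y,\Q)$. Any two such hypercoverings are dominated by a third, and any holomorphic map lifts to suitable ones. A bijective morphism of mixed Hodge structures is an isomorphism. This gives independence of the choices and functoriality.
\end{proof}

\subsection{On the hypotheses}

The absence of divisors cannot be omitted from the definition of admissibility. The threefold of \cite{LR} is a modification of a twistor space over a connected sum of copies of $\mathbb P^2$. It is simply connected, has $h^{2,0}=0$ and satisfies the $\ddb$-lemma, but it contains a smooth non-K\"ahler surface. Simple connectivity cannot be omitted either.

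\begin{prop}
There is a compact complex threefold with $b_1=b_2=0$ which satisfies the $\ddb$-lemma and has a finite \'etale cover which does not.
\end{prop}

\begin{proof}
Let $\Gamma\subset G=\mathrm{SL}_2(\C)$ be a torsion-free cocompact lattice with $b_1(\Gamma)=0$, for example a lift of the fundamental group of a hyperbolic rational homology sphere. Put $Y=\Gamma\backslash G$. Then $H^1(Y,\mathcal O_Y)\cong H^1(\Gamma,\C)=0$ by \cite{Ak}. The left-invariant forms trivialize $\Omega^1_Y$. By Serre duality, $H^2(Y,\mathcal O_Y)=0$ and $H^3(Y,\mathcal O_Y)$ is spanned by $\overline\Omega$, where $\Omega$ is a bi-invariant holomorphic volume form. Hence
\[
H^{p,*}_{\bar\partial}(Y)=\Lambda^p\mathfrak g^*\otimes\langle1,\overline\Omega\rangle .
\]

The quaternion group $Q_8\subset G$ acts on $Y$ by right translations. The action is free, since $\Gamma$ is torsion-free. It has no nonzero invariants in $\mathfrak g^*$ or in $\Lambda^2\mathfrak g^*$. So the closed forms $1$, $\Omega$, $\overline\Omega$, $\Omega\wedge\overline\Omega$ give a basis of the Dolbeault cohomology of $X=Y/Q_8$. Therefore the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, and these forms give a Hodge decomposition of its de Rham cohomology. Thus $X$ satisfies the $\ddb$-lemma and has $b_1=b_2=0$.

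For a nonzero left-invariant holomorphic $1$-form $\varphi$ on $Y$, the form $d\varphi$ is nonzero, exact and of type $(2,0)$. It cannot be $\ddb$-exact, so $Y$ does not satisfy the $\ddb$-lemma.
\end{proof}

\end{document}
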